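\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\PSL}{\operatorname{PSL}_2(\mathbb{C})}

\begin{document}

\title[Homogeneous Cantor Sets Are Toroidal]
{Homogeneously Embedded Cantor Sets in the $3$-Sphere Are Toroidal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every homogeneously embedded Cantor set in $S^3$ has a defining sequence made of solid tori. More precisely, all orbits of the embedding homogeneity group of a Cantor set are open if and only if the Cantor set has a symmetric defining sequence of solid tori. For a wild homogeneously embedded Cantor set, this group has a compact subgroup of countable index. These results come from a theorem about arbitrary orientable open $3$-manifolds: either the manifold has genus at most one at infinity, or one of its ends has a countable orbit under the end homogeneity group. The main tool is a rigidity theorem for automorphisms of infinitely generated $3$-manifold groups, proved with characteristic submanifolds and hyperbolic geometry.
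\end{abstract}
\maketitle

\section{Introduction}

A Cantor set $C$ in $S^3$ is the end set of its complement. The homeomorphisms of $C$ that extend to $S^3$ form its \emph{embedding homogeneity group} $H(C)$. In the same way, the homeomorphisms of any open $3$-manifold $M$ induce a group $H(M)$ of homeomorphisms of its end set, the \emph{end homogeneity group}. The Cantor set $C$ is \emph{homogeneously embedded} if $H(C)$ is transitive.

Most of what is known about these groups comes from constructions. Using Sher's uniqueness theorem \cite{Sh68}, Shilepsky \cite{Shi74} found Antoine necklaces \cite{An20} with trivial group. Garity and Repov\v{s} realized every finitely generated abelian group \cite{GR14} and every finitely generated free group \cite{GR22}. A sufficiently symmetric Antoine necklace, on the other hand, is homogeneously embedded. To move one point to another, one rotates the first chain, then the chain inside one of its links, and so on. Garity, Repov\v{s} and \v{Z}eljko \cite{GRZ05} obtained uncountably many inequivalent homogeneous examples of this kind.

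These homogeneous examples are built from solid tori, which makes them very special among Cantor sets. \v{Z}eljko \cite{Ze05} showed that there are Cantor sets of every genus. Fletcher and Stoertz \cite{FS22}, and Fletcher, Stoertz and Vellis \cite{FSV22}, constructed Cantor sets with the same local genus $g\geq2$ at every point. One is led to ask which Cantor sets are homogeneously embedded, and whether homogeneity can arise in any way other than Antoine's.

We show that it cannot. \emph{Every homogeneously embedded Cantor set in $S^3$ has a defining sequence of solid tori, and the sequence can be chosen to be symmetric.} Conversely, a symmetric sequence of solid tori makes every orbit of $H(C)$ open, and such sequences characterize the Cantor sets with open orbits. (See Theorem \ref{characterization} and Corollary \ref{maincorollary}.) If $C$ is wild and homogeneously embedded, we also show that $H(C)$ has a compact subgroup of countable index (Corollary \ref{groupcorollary}).

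Behind these results is a restriction that holds for every end homogeneity group. \emph{An orientable open $3$-manifold either has genus at most one at infinity or has an end with countable orbit} (Theorem \ref{maintheorem}). Nothing is assumed about irreducibility, the fundamental group, or finiteness of the genus. In the examples of \cite{GR14}, the points of genus two have finite orbits because there are only finitely many of them. Our theorem produces distinguished ends even when all ends have the same genus.

The underlying reason is that a torus can be rotated along itself, so that a symmetry of the inside can be damped out in a collar, while a surface of higher genus cannot. The difficulty is that a general open $3$-manifold has no canonical exhaustion, and need not even have a locally finite prime or torus decomposition \cite{Ma08}. A homeomorphism therefore has no evident reason to preserve any particular surface. We show that an automorphism of the fundamental group which fixes one sufficiently complicated subgroup must fix the acylindrical part of every incompressible compact submanifold around it. This yields fixed nonabelian subgroups arbitrarily far out, and they single out an end.

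Some of the ingredients have close precedents. Compressing an exhaustion away from a compact set is the end reduction technique of Brin and Thickstun \cite{BT87}. Pardon \cite{Pa13} used an invariant incompressible surface to rule out $p$-adic actions on $3$-manifolds, and Cremaschi \cite{Cr19} applied characteristic submanifolds to manifolds of infinite type. For an automorphism that preserves a compact submanifold, our rigidity theorem reduces to theorems of Johannson and Mostow.

Section \ref{prelim} fixes terminology and states the results that we quote. The rigidity theorem is proved in Section \ref{rigiditysection} and applied to ends in Section \ref{endsection}. Section \ref{torussection} treats defining sequences bounded by tori. The main theorems are proved in Section \ref{mainsection}, and Section \ref{questionsection} poses some questions.

\section{Preliminaries}\label{prelim}

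\subsection{Background information}
All $3$-manifolds are orientable, open manifolds are connected, and submanifolds are tame. Countable sets may be finite. We refer to \cite{Ja80} for standard $3$-manifold topology, including Kneser--Haken finiteness, and to \cite{Ka01} for Kleinian groups. We use geometrization, including the Poincar\'e conjecture.

A \emph{defining sequence} for a Cantor set $C\subset S^3$ is a sequence $(M_i)_{i\geq1}$ of compact $3$-dimensional submanifolds with $M_{i+1}\subset\Int M_i$ and $\bigcap M_i=C$, all of whose components meet $C$. The diameters of the components tend to $0$. The sequence is \emph{bounded by tori} if the boundary of each component is a single torus. It is \emph{symmetric} if, whenever two components of some $M_n$ lie in the same component of $M_1$, a homeomorphism of $S^3$ preserving each of $M_1,\dots,M_n$ takes one to the other.

By Bing \cite{Bi61}, $C$ is tame if, for each $\epsilon>0$, it is covered by the interiors of finitely many disjoint balls of diameter less than $\epsilon$.

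\subsection{Ends and homogeneity groups}
An open $3$-manifold $M$ has \emph{genus at most one at infinity} if each compact subset lies in a compact connected submanifold bounded by spheres and tori. Since $S^3$ is the Freudenthal compactification of $S^3-C$, we have $H(C)=H(S^3-C)$. For a compact set $K\subset M$, let $H(M,K)\leq H(M)$ be the subgroup induced by the homeomorphisms that fix $K$ pointwise.

\begin{lem}\label{opensubgroup}
The subgroup $H(M,K)$ has countable index in $H(M)$. If all orbits of $H(M)$ are open, then so are all orbits of $H(M,K)$.
\end{lem}

\begin{proof}
With the compact-open topology, $\operatorname{Homeo}(M)$ is a Polish group acting continuously on the end set. By Edwards and Kirby \cite[Theorem 5.1]{EK71}, a homeomorphism close enough to the identity can be altered on a compact set so that it fixes $K$ pointwise. This does not change its action on the ends. The preimage of $H(M,K)$ in $\operatorname{Homeo}(M)$ is therefore an open subgroup, and so has countable index. By Effros' theorem \cite{Ef65}, the orbit map of a Polish group onto a locally compact orbit is open. This gives the second claim.
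\end{proof}

\subsection{Characteristic submanifolds and trees}
Let $Y$ be a compact connected irreducible $3$-manifold with infinite fundamental group and incompressible, possibly empty, boundary. A \emph{part} of $Y$ is a compact connected $3$-dimensional submanifold $E$ whose frontier consists of essential annuli and incompressible tori. The groups of these surfaces, defined up to conjugacy in $\pi_1(E)$, are the \emph{frontier groups} of $E$.

The \emph{characteristic submanifold} $\Sigma(Y)$ of \cite{JS79,Jo79} is a disjoint union of parts, each an $I$-bundle or a Seifert manifold. Every system of disjoint essential annuli and incompressible tori can be isotoped into it. The closure of a component of $Y-\Sigma(Y)$ with nonabelian group is a \emph{guts component}. A guts component with its frontier deleted has a complete hyperbolic metric of finite volume with totally geodesic boundary; see \cite{Mo84}. Its holonomy takes each frontier group to a parabolic group.

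Trees are simplicial and actions have no inversions. A group is \emph{elliptic} if it fixes a vertex. A tree with a group action is \emph{abelian} if its edge stabilizers are abelian, possibly trivial. A nonabelian group fixes at most one vertex of an abelian tree. Consequently, \emph{elliptic groups that share a nonabelian subgroup fix the same vertex}. We use this repeatedly.

\begin{lem}\label{dual}
Let $\pi_1(Y)$ act on an abelian tree $T$.
\begin{enumerate}
\item The group of each guts component is elliptic.
\item A part $E$ with elliptic group lies in the interior, relative to $Y$, of a part $E'$ with elliptic group such that each frontier group of $E'$ fixes an edge.
\end{enumerate}
\end{lem}

\begin{proof}
This is the usual transversality construction. For (1), take $E$ to be empty. Choose an equivariant map from the universal cover of $Y$ to $T$ that sends each lift of $E$ to a vertex and is transverse to the midpoints of edges. The preimage of the midpoints projects to a two-sided surface $F\subset Y-E$. Since the frontier of $E$ is incompressible, compressing disks for $F$ can be chosen to miss $E$. So we can modify the map away from $E$ until the components of $F$ are $\pi_1$-injective.

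The group of each component of $F$ fixes an edge, so the components are spheres, disks, annuli and tori. The group of each component of $Y-F$ is elliptic. Discarding spheres, disks and boundary parallel annuli does not enlarge these groups. Now (1) follows by isotoping $F$ into $\Sigma(Y)$. For (2), remove a thin open collar of $F$ from $Y$ and let $E'$ be the component containing $E$.
\end{proof}

\subsection{Excellent manifolds}
A compact connected $3$-manifold $Q$ other than a ball is \emph{excellent} if it is irreducible, its boundary is nonempty and incompressible, and every incompressible annulus or torus in it is boundary parallel.

\begin{thm}\cite{My93}\label{myers}
Every compact connected $3$-manifold with no spheres in its boundary contains a knot with excellent exterior.
\end{thm}

The group $A$ of an excellent manifold is a nonabelian Kleinian group with the following two properties.
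\begin{itemize}
\item[(A1)] $A$ is elliptic in every abelian tree.
\item[(A2)] $A$ does not embed in the group of a surface or of a Seifert manifold.
\end{itemize}
Property (A1) is a case of Lemma \ref{dual}(1). Since $A$ is torsion-free and has no nontrivial cyclic normal subgroup, a failure of (A2) would make $A$ a free group or a closed surface group. This contradicts (A1).

\subsection{Pared manifolds}
Delete from a hyperbolic $3$-manifold with finitely generated nonabelian group all of its rank two cusps and some of its rank one cusps. What remains has a compact core $N$ meeting the boundary of each deleted cusp in a torus or an essential annulus \cite{Mc86}. If $P$ is the union of these surfaces, then $(N,P)$ is a \emph{pared manifold}. When $\partial N-P$ is incompressible, $(N,P)$ has a characteristic submanifold and guts components as above. The groups of the components of $P$ are elliptic in the tree dual to the frontier of this submanifold. See \cite[Section 11]{Mo84} and \cite[Chapter 5]{CM04}.

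\begin{thm}\label{pared}
Let $(N,P)$ be a pared manifold with $\partial N-P$ incompressible, and let $N_0$ be a guts component.
\begin{enumerate}
\item {\rm(Thurston \cite[Theorem 0.1]{Th98}; see also \cite{MS88}.)} The discrete faithful representations $\pi_1(N)\to\PSL$ that are parabolic on $P$ restrict to a set of representations of $\pi_1(N_0)$ that is bounded up to conjugacy.
\item {\rm(Johannson \cite[Theorem 24.2]{Jo79}; see \cite{CM04}.)} Every self-homotopy equivalence of the pair $(N,P)$ is homotopic to one that preserves the characteristic submanifold and restricts to a homeomorphism of the closure of its complement.
\end{enumerate}
\end{thm}

Part (1) uses only the first assertion of Thurston's theorem. The second assertion, corrected in \cite{Oh23}, is not needed.

\section{Rigidity of Automorphisms}\label{rigiditysection}

Throughout this section, $\pi$ is the fundamental group of a $3$-manifold and need not be finitely generated. We fix a subgroup $A\leq\pi$ isomorphic to the group of an excellent manifold.

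A \emph{model} is a compact connected irreducible $3$-manifold $Y$ with incompressible boundary, together with an identification of $\pi_1(Y)$ with a subgroup of $\pi$ containing $A$. Let $T(Y)$ be the abelian tree dual to the frontier of $\Sigma(Y)$. By (A1), $A$ fixes a unique vertex of $T(Y)$. By (A2), this vertex corresponds to a guts component $\Gamma(Y)$. Denote its stabilizer by $G(Y)$ and the holonomy of $\Gamma(Y)$ by $\rho_Y\colon G(Y)\to\PSL$. If a nontrivial element of $G(Y)$ fixes an edge of $T(Y)$, it lies in a frontier group, so its image under $\rho_Y$ is parabolic. We base $Y$ in $\Gamma(Y)$, so that $A\leq G(Y)\leq\pi_1(E)$ for each part $E\supset\Gamma(Y)$.

Write $Y\leq Y'$ if $\pi_1(Y)\leq\pi_1(Y')$. Lemma \ref{dual}(1), applied to $T(Y')$, then gives $G(Y)\leq G(Y')$.

Any finite set of models has an upper bound. Indeed, their groups are elliptic in every tree with trivial edge stabilizers and all contain $A$. So they generate a freely indecomposable noncyclic group. By Scott \cite{Sc73}, this is the group of a compact $3$-manifold, and capping off the boundary spheres gives a model.

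Finally, an automorphism $\phi$ of $\pi$ that fixes $A$ pointwise acts on models by changing the identification. We have $G(\phi Y)=\phi(G(Y))$ and $\rho_{\phi Y}=\rho_Y\circ\phi^{-1}$.

\begin{lem}\label{relative}
Let $B\leq\pi$ be a finitely generated group containing $A$, and let $\mathcal{C}$ be a finite family of nontrivial abelian subgroups of $B$. Call a representation $B\to\PSL$ \emph{admissible} if it is discrete and faithful and takes each member of $\mathcal{C}$ to a parabolic group. Suppose that
\begin{itemize}
\item[(a)] an admissible representation exists; and
\item[(b)] $B$ is elliptic in each $B$-tree with trivial edge stabilizers in which the members of $\mathcal{C}$ are elliptic.
\end{itemize}
Then there is a group $B_0$ with $A\leq B_0\leq B$ and the following properties.
\begin{enumerate}
\item $B_0$ is a vertex stabilizer of an abelian $B$-tree in which the members of $\mathcal{C}$ are elliptic.
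\item The restrictions of admissible representations to $B_0$ are bounded up to conjugacy.
\item An automorphism of $B$ that permutes $\mathcal{C}$ and fixes $A$ pointwise fixes $B_0$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
By (a), $B$ is the group of a pared manifold $(N,P)$ in which $P$ represents exactly those maximal abelian subgroups that are noncyclic or contain a conjugate of a member of $\mathcal{C}$. By (b), $\partial N-P$ is incompressible. By (A1) and (A2), $A$ fixes a unique vertex of the tree dual to the frontier of the characteristic submanifold, and this vertex corresponds to a guts component $N_0$. Let $B_0$ be its stabilizer. Then (1) holds, and (2) is Theorem \ref{pared}(1).

An automorphism $\psi$ as in (3) permutes the conjugacy classes of the groups represented by $P$. It is therefore induced by a self-homotopy equivalence of $(N,P)$. By Theorem \ref{pared}(2), $\psi(B_0)$ is a vertex stabilizer. It contains $A$, so it equals $B_0$, and $\psi|_{B_0}$ is induced by a homeomorphism of $N_0$ preserving the frontier.

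Give $N_0$ its metric with geodesic boundary. By Mostow--Prasad rigidity for the double, $\psi|_{B_0}$ is conjugation by an isometry of $\mathbb{H}^3$. This isometry centralizes $A$, so it fixes the limit set of $A$ pointwise. If it were nontrivial, that limit set would lie in a round circle. Then $A$ would act freely and properly on a hyperbolic plane, contrary to (A2).
\end{proof}

\begin{lem}\label{refine}
Let $Y$ be a model and $E\supset\Gamma(Y)$ a part. Let $\pi_1(E)$ act on an abelian tree $T$ in which the frontier groups of $E$ are elliptic. Then $G(Y)$ is elliptic in $T$. If the edge stabilizers of $T$ are trivial, then $\pi_1(E)$ is elliptic.
\end{lem}

\begin{proof}
Split $\pi_1(Y)$ along the frontier of $E$. Since the frontier groups are elliptic in $T$, each vertex corresponding to $E$ can be replaced by a copy of $T$. The result is an abelian $\pi_1(Y)$-tree containing $T$ as a $\pi_1(E)$-invariant subtree. By Lemma \ref{dual}(1), $G(Y)$ is elliptic in this tree, and hence in $T$. For the second claim, collapse all edges outside the copies of $T$. The group $\pi_1(Y)$ is elliptic in the resulting tree, because it is freely indecomposable and noncyclic.
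\end{proof}

An annulus in the frontier of $\Gamma(Y)$ may be absorbed by the guts of a larger model. The next lemma shows that this process comes to an end.

\begin{lem}\label{stable}
For each model $Y$ there are a part $E\supset\Gamma(Y)$ and a model $Y_*\geq Y$ such that, for every model $Y'\geq Y_*$, we have $\pi_1(E)\leq G(Y')$ and $\rho_{Y'}$ is parabolic on each frontier group of $E$.
\end{lem}

\begin{proof}
Suppose not. Start with $E_0=\Gamma(Y)$ and $Y_0=Y$, and assume that a part $E_i$ and a model $Y_i$ with $\pi_1(E_i)\leq G(Y_i)$ have been chosen. This inclusion persists in all larger models. So there are a model $Y_{i+1}\geq Y_i$ and a frontier component $F_i$ of $E_i$ on whose group $\rho_{Y_{i+1}}$ is not parabolic. Since a discrete copy of $\mathbb{Z}^2$ is parabolic, $F_i$ is an annulus. Apply Lemma \ref{dual}(2) to the action of $\pi_1(Y)$ on $T(Y_{i+1})$. We get a part $E_{i+1}$ of $Y$, containing $E_i$ in its relative interior, such that $\pi_1(E_{i+1})\leq G(Y_{i+1})$ and $\rho_{Y_{i+1}}$ is parabolic on its frontier groups.

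The $F_i$ are disjoint essential annuli in $Y$. By Kneser--Haken finiteness, some $F_i$ is parallel to some $F_j$ with $j\geq i+2$. Since $F_i\subset E_{i+1}$ and $F_j$ misses $E_{i+1}$, the product between them contains frontier components of $E_{i+1}$. These are essential annuli, so they are parallel to $F_i$. The one nearest to $F_i$ is parallel to it within $E_{i+1}$. Thus $\rho_{Y_{i+1}}$ is parabolic on the group of $F_i$, a contradiction.
\end{proof}

In the next theorem, $\phi$ is not assumed to preserve $\pi_1(Y)$.

\begin{thm}\label{rigidity}
An automorphism $\phi$ of $\pi$ that fixes $A$ pointwise fixes $G(Y)$ pointwise for every model $Y$.
\end{thm}

\begin{proof}
Choose $E$ and $Y_*$ by Lemma \ref{stable}, and let $\mathcal{C}_E$ contain one frontier group for each frontier component of $E$. Given $n$, choose a model $Y^{(n)}$ that is an upper bound for $Y_*,\phi Y_*,\dots,\phi^nY_*$, and write $\rho_n$ for its holonomy. For $0\leq i\leq n$ we have $\phi^{-i}Y^{(n)}\geq Y_*$. Hence
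\begin{equation}\label{window}
\phi^i(\pi_1(E))\leq G(Y^{(n)})\quad\text{and}\quad
\rho_n\circ\phi^i\text{ is parabolic on }\mathcal{C}_E .
\end{equation}

\textbf{Step 1:} Each element $s\in G(Y)$ has a finite $\phi$-orbit.

By \eqref{window} and Lemma \ref{refine}, the pair $(\pi_1(E),\mathcal{C}_E)$ satisfies the hypotheses of Lemma \ref{relative}. By Lemma \ref{refine} and property (1), the resulting group $B_0$ contains $G(Y)$. So there is a compact set $\mathcal{K}$ of representations of $G(Y)$, independent of $n$, that contains a conjugate of $\rho_n\circ\phi^i|_{G(Y)}$ for each $0\leq i\leq n$. Discrete faithful representations of $G(Y)$ form a closed set, so we may assume that $\mathcal{K}$ consists of such representations. Conjugate $\rho_n$ so that $\rho_n|_{G(Y)}\in\mathcal{K}$.

Fix noncommuting elements $a,b\in A$. For $\tau\in\mathcal{K}$, the isometries $\tau(a)$ and $\tau(b)$ have no common fixed point at infinity. Since $\mathcal{K}$ is compact, it follows that
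\[
\Omega=\{t\in\PSL : t\,\tau|_A\,t^{-1}=\tau'|_A\text{ for some }\tau,\tau'\in\mathcal{K}\}
\]
is compact. The representations $\rho_n\circ\phi^i$ all agree with $\rho_n$ on $A$. So on $G(Y)$ each of them is the conjugate of a member of $\mathcal{K}$ by a member of $\Omega$. Therefore the elements $\rho_n(\phi^i(s))$, $0\leq i\leq n$, lie in a compact set $D\subset\PSL$ independent of $n$.

Let $\mathcal{Z}$ be a Zassenhaus neighborhood of the identity, so that the elements of a torsion-free discrete group that lie in $\mathcal{Z}$ commute. Choose a neighborhood $\mathcal{V}\subset\mathcal{Z}$ of the identity whose conjugates by $\tau(a)$ and $\tau(b)$ lie in $\mathcal{Z}$ for all $\tau\in\mathcal{K}$. Suppose the image of $\rho_n$ contained some $v\in\mathcal{V}-\{1\}$. Then $v$ would commute with its conjugates by $\rho_n(a)$ and $\rho_n(b)$. Maximal abelian subgroups of a torsion-free Kleinian group are malnormal, so $a$ and $b$ would commute. Thus the image of $\rho_n$ meets $\mathcal{V}$ trivially, and the number of its elements in $D$ is bounded independently of $n$. Since $\rho_n$ is faithful, the orbit of $s$ is finite.

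\textbf{Step 2:} Each element of $G(Y)$ is fixed.

The group $\pi_1(E)$ is finitely generated and lies in $G(Y_*)$. By Step 1, applied to the model $Y_*$, some power $\phi^k$ with $k\geq1$ is the identity on $\pi_1(E)$. Put
\[
B=\langle\phi^i(\pi_1(E)) : 0\leq i<k\rangle,\qquad
\mathcal{C}=\bigcup_{0\leq i<k}\phi^i(\mathcal{C}_E).
\]
Then $\phi$ preserves $B$ and permutes $\mathcal{C}$. By \eqref{window}, $\rho_k|_B$ is admissible. Consider a $B$-tree with trivial edge stabilizers in which the members of $\mathcal{C}$ are elliptic. Each $\phi^i(\pi_1(E))$ is elliptic by Lemma \ref{refine}, and these groups all contain $A$, so $B$ is elliptic. Hence Lemma \ref{relative} applies to $(B,\mathcal{C})$. As in Step 1, the resulting group $B_0$ contains $G(Y)$. Property (3) finishes the proof.
\end{proof}

\section{An End with a Small Orbit}\label{endsection}

Let $W$ be an open $3$-manifold. A connected submanifold \emph{carries} a subgroup $S\leq\pi_1(W)$ if the image of its fundamental group contains a conjugate of $S$. The two ends of the product of a closed surface and a line carry the same group. We first show that three ends cannot behave in this way.

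\begin{lem}\label{threeends}
Any three distinct ends $x_1,x_2,x_3$ of $W$ have connected neighborhoods $Z_1,Z_2,Z_3$ such that no free subgroup of rank two is carried by all three.
\end{lem}

\begin{proof}
Consider triples of disjoint connected submanifolds $Z_i$, closed in $W$ and with compact boundary, such that $Z_i$ is a neighborhood of $x_i$. Put $F=\bigcup\partial Z_i$, and let $\chi_-(F)$ be the sum of $\max(0,-\chi)$ over the components of $F$. Choose the triple to minimize $\chi_-(F)$ and, subject to this, the number of tori in $F$.

Suppose a compressing disk meets $F$ only in its boundary. Along it we can either add a $2$-handle to some $Z_i$, or cut $Z_i$ and keep the component containing $x_i$. Either operation contradicts minimality. Hence every component of $F$ is a sphere or is incompressible in $W$.

Let $T$ be the tree dual to $F$. A vertex has type $i$ if it corresponds to $Z_i$, and type $0$ otherwise. Each edge has exactly one vertex of type $0$. Suppose that a free group $S$ of rank two is carried by all three $Z_i$. Its fixed subtree then contains vertices of types $1$, $2$ and $3$.

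\textbf{Case I:} $S$ fixes two edges at a vertex of type $i\neq0$.

Then $S$ stabilizes two distinct boundary planes in the universal cover of $Z_i$. The same is true for a free group of rank two in the universal cover of a large compact connected submanifold $Z'\subset Z_i$ containing $\partial Z_i$. Decompose $Z'$ along spheres into pieces that become irreducible when capped off. A nontrivial group fixes at most one vertex in the tree dual to these spheres. So the two planes lie over a single capped piece $Z''$, in the same copy of its universal cover.

Put $R=\partial Z''\cap\partial Z_i$. Each nontrivial element of the free group gives an essential singular annulus in $(Z'',R)$. By \cite{JS79}, this annulus is homotopic into the characteristic submanifold of the pair $(Z'',R)$. The elements of a nonabelian subgroup of a surface group cannot all be homotopic into a fixed system of disjoint annuli. Hence the characteristic submanifold contains an $I$-bundle whose base has negative Euler characteristic and whose horizontal boundary is an essential subsurface of $R$.

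We may take the base to have nonempty boundary, and move the bundle off the capping balls, so that it lies in $Z_i$. Remove it from $Z_i$ and keep the component containing $x_i$. This replaces an essential subsurface of $F$ of negative Euler characteristic by annuli, and possibly discards some components. So $\chi_-(F)$ decreases, a contradiction.

\textbf{Case II:} Every vertex of nonzero type is a leaf of the fixed subtree.

Then $S$ fixes three edges at a single vertex of type $0$. The cover of the corresponding piece with group $S$ has three boundary components with group $S$. Each contains a compact $\pi_1$-injective subsurface of Euler characteristic $-1$. By \cite{Mc86}, the cover has a compact core $N$ with these three subsurfaces in its boundary. Since $N$ has first Betti number $2$, the total genus of $\partial N$ is at most $2$. Three such disjoint subsurfaces do not fit in $\partial N$.
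\end{proof}

\begin{thm}\label{fixedend}
Let $Q\subset W$ be an excellent submanifold whose boundary is incompressible in $W$. Suppose that $Q$ lies in no compact submanifold bounded by spheres and tori. Then $W$ has an end $x$ such that
\begin{enumerate}
\item every connected neighborhood of $x$ carries a nonabelian group; and
\item the orbit of $x$ under the homeomorphisms of $W$ that fix $Q$ pointwise has at most two points.
\end{enumerate}
\end{thm}

\begin{proof}
Take the base point in $Q$, and put $\pi=\pi_1(W)$ and $A=\pi_1(Q)$. Exhaust $W$ by compact connected submanifolds $L_n$ containing $Q$ in their interiors.

\textbf{Step 1:} Each $L_n$ gives a model $Y_n$.

Compress $\partial L_n$ in $W$, on either side, until each component is a sphere or is incompressible. Since $\partial Q$ is incompressible, the disks can be chosen to miss $Q$. Let $L_n'$ be the component of the resulting manifold that contains $Q$. Cut $L_n'-\Int Q$ along spheres into pieces that become irreducible when capped off. Keep the pieces attached to $Q$, and cap off their boundary spheres. Together with $Q$ they form an irreducible manifold $Y_n$ with incompressible boundary, whose group injects into $\pi$. So $Y_n$ is a model. Each component of $\partial Y_n$ arises by compressions from a component of $\partial L_n$, which therefore carries its group.

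\textbf{Step 2:} Some component $F_n$ of $\partial L_n$ carries a free subgroup $S_n\leq G(Y_n)$ of rank two.

Since $Q$ is excellent, the frontier of $\Sigma(Y_n)$ can be isotoped off $Q$, and then off the capping balls. Thus we may assume $Q\subset\Gamma(Y_n)$. If $\partial\Gamma(Y_n)$ consisted of tori, deleting the capping balls from $\Gamma(Y_n)$ would give a submanifold of $W$ excluded by the hypothesis. So some component of $\partial\Gamma(Y_n)$ has negative Euler characteristic. It is a union of frontier annuli and essential subsurfaces of $\partial Y_n$. One of these subsurfaces has negative Euler characteristic, and we choose $S_n$ in its group.

\textbf{Step 3:} The surfaces $F_n$ locate the end.

The $F_n$ are connected and leave every compact set, so a subsequence converges to an end $x$. This end satisfies (1). Let $g$ be a homeomorphism of $W$ fixing $Q$ pointwise. By Theorem \ref{rigidity}, $g_*(S_n)=S_n$ for all $n$. Hence $g(F_n)$ also carries $S_n$, and along the subsequence $g(F_n)$ converges to $g(x)$. If the orbit of $x$ contained three points, any three connected neighborhoods of them would all carry some $S_n$. This contradicts Lemma \ref{threeends}.
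\end{proof}

\section{Defining Sequences Bounded by Tori}\label{torussection}

The following lemma is a version of the classical argument for the homogeneity of Antoine's necklace.

\begin{lem}\label{limit}
Let $(M_i)$ be a defining sequence for $C$ that is bounded by tori. For each $n$, let $h_n$ be a homeomorphism of $S^3$ preserving $M_1,\dots,M_n$. Then there is a homeomorphism $h$ of $S^3$ that preserves every $M_i$ and, for each $i$, permutes the components of $M_i$ in the same way as infinitely many $h_n$. If all the $h_n$ are supported in $M_1$, then so is $h$.
\end{lem}

\begin{proof}
The first homology of a torus in $S^3$ has a basis, unique up to signs, consisting of a class that dies on one side and a class that dies on the other. So the maps $h_n|_{\partial M_i}$, $n\geq i$, fall into finitely many isotopy classes. Pass to a diagonal subsequence and renumber, so that for each $i$ they all lie in one class.

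Let $h=h_1$ outside $\Int M_1$. On $M_i-\Int M_{i+1}$, let $h$ be $h_{i+1}$, altered in a collar of $\partial M_i$ to agree with $h_i$ on $\partial M_i$. This defines a homeomorphism of $S^3-C$. It extends over $C$ because the diameters of the components tend to $0$.
\end{proof}

The next result plays the role that Sher's theorem \cite{Sh68} plays for Antoine necklaces.

\begin{thm}\label{canonical}
Let $C$ be a Cantor set whose complement has genus at most one at infinity. Suppose there is a compact connected submanifold $K\subset S^3-C$ such that no sphere in $S^3-(C\cup K)$ separates a point of $C$ from $K$. Then each neighborhood of $C$ contains a defining sequence $(M_i)$, bounded by tori, with the following property. If $g$ is a homeomorphism of $(S^3,C)$ supported in $M_1$, then for each $n$ there is a homeomorphism supported in $M_1$ that agrees with $g$ on $C$ and preserves $M_1,\dots,M_n$.
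\end{thm}

\begin{proof}
\textbf{Step 1:} A first defining sequence.

Exhaust $S^3-C$ by compact connected submanifolds that are bounded by spheres and tori and contain $K$ in their interiors. Each complementary region in $S^3$ has connected boundary. Let $N_i$ be the union of the closed complementary regions at stage $i$ that meet $C$. We may assume that $N_1$ lies in the given neighborhood. Note that $S^3-\Int N_i$ is connected and contains $K$.

By the hypothesis on $K$, no component of $\partial N_i$ is a sphere, and none can be compressed to a sphere in $S^3-(C\cup K)$. So $(N_i)$ is bounded by tori, and these tori are incompressible in $V=N_1-C$. The same hypothesis shows that the components of $V$ are irreducible. For a torus $T\subset V$, let $[T]\subset N_1$ be the closed region that it bounds away from $K$.

\textbf{Step 2:} There is no infinite, locally finite sequence of tori $T_0,T_1,\dots$ in $V$ with $[T_{j+1}]\subset\Int[T_j]$ and with essential simple closed curves $c_j\subset T_j$ such that $c_j$ is homotopic to $c_{j+1}$ in $[T_j]-\Int[T_{j+1}]$.

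Suppose there were. Each $N_i$ contains all but finitely many of the regions $[T_j]$, so these regions shrink to a point. Thus for each $j$ some $[T_k]$ lies in a ball in $\Int[T_j]$. It follows that every $c_j$ is null-homologous in $[T_j]$. By Alexander duality, $c_j$ then has nonzero linking number with some curve in $\Int[T_j]$. Now choose $k$ so that $[T_k]$ lies in a ball in $\Int[T_0]$. The curve $c_0$ is homologous to $c_k$ outside $\Int[T_k]$, so it links a curve in $\Int[T_k]$. This is impossible, since that curve lies in a ball missing $c_0$.

\textbf{Step 3:} A canonical family of tori.

Cut each component of each $N_i-\Int N_{i+1}$ along its JSJ tori. Together with the $\partial N_i$, these give a locally finite family of tori dividing $V$ into compact hyperbolic and Seifert pieces. The dual graph is a locally finite forest.

By Step 2, there is no infinite chain of pieces homeomorphic to $T^2\times I$. Delete the inner boundary torus of each such piece. Because they lie in $S^3$, the remaining Seifert pieces have planar bases and unique fibrations up to isotopy. Next delete every torus along which two fibrations match. The resulting pieces are still compact, since an infinite union would contain, by K\"onig's lemma, a sequence excluded by Step 2. Let $\mathcal{T}$ be the remaining family, including $\partial N_1$. In any finite connected union of pieces, the interior members of $\mathcal{T}$ are the JSJ tori.

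As in the compact case (compare \cite{NS97}), an incompressible torus in $V$ is isotopic to a member of $\mathcal{T}$ exactly when it can be isotoped off each incompressible torus in $V$. Indeed, each incompressible torus lies in a finite union of pieces, so it is isotopic into one piece. If it is not boundary parallel there, then the piece is Seifert and the torus is vertical over an essential nonperipheral curve. It then crosses another vertical torus essentially.

\textbf{Step 4:} The required sequence.

The \emph{depth} of $T\in\mathcal{T}$ is the number of $T'\in\mathcal{T}$ with $[T]\subset[T']$. Let $M_i$ be the union of the regions $[T]$ that meet $C$ and have $T$ of depth $i$. Since the pieces are compact and cover $V$, this is a defining sequence, and $M_1=N_1$.

Let $g$ be as in the statement. By Step 3, $g$ permutes the isotopy classes of the members of $\mathcal{T}$, and these classes are distinct. So the image of the finite family of tori of depth at most $n$ can be moved into $\mathcal{T}$ by a compactly supported isotopy of $\Int V$. This shows that the permutation does not decrease depth. The same holds for $g^{-1}$, so depth is preserved. After the isotopy, $g$ preserves $M_1,\dots,M_n$, and it is unchanged on $C$ and outside $M_1$.
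\end{proof}

\section{Main Results}\label{mainsection}

\begin{thm}\label{maintheorem}
Let $M$ be an orientable open $3$-manifold. Either $M$ has genus at most one at infinity, or some end of $M$ has a countable orbit under $H(M)$.
\end{thm}

\begin{proof}
Suppose that some compact connected submanifold $K$ lies in no compact submanifold bounded by spheres and tori. By adding $2$-handles to $K$, we may assume that each component of $\partial K$ is a sphere or is incompressible in $M-\Int K$.

Cut $M$ along the spheres of $\partial K$, cap off both sides, and let $M^+$ be the component containing $K$. Let $K^+\subset M^+$ be $K$ with its boundary spheres capped. Then $K^+$ lies in no compact submanifold of $M^+$ bounded by spheres and tori. Otherwise we could move the boundary of that submanifold off the capping balls and remove the balls, obtaining such a submanifold around $K$ in $M$.

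By Theorem \ref{myers}, there is a knot $\kappa\subset\Int K^+$ whose exterior $Q$ in $K^+$ is excellent. Put $W=M^+-\kappa$. The boundary of $Q$ is incompressible in $W$. Moreover, $Q$ lies in no compact submanifold of $W$ bounded by spheres and tori, since adding the regular neighborhood of $\kappa$ would give one around $K^+$. So Theorem \ref{fixedend} provides an end $x$ of $W$. By its first conclusion, $x$ is not the end at $\kappa$. Hence $x$ is an end of $M$.

Let $K'$ be a compact neighborhood of $K$ in $M$. A homeomorphism of $M$ that fixes $K'$ pointwise induces a homeomorphism of $W$ that fixes $Q$ pointwise. So the orbit of $x$ under $H(M,K')$ has at most two points. By Lemma \ref{opensubgroup}, its orbit under $H(M)$ is countable.
\end{proof}

\begin{cor}\label{transitive}
If an orientable open $3$-manifold has infinitely many ends and its end homogeneity group is transitive, then it has genus at most one at infinity.
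\end{cor}

\begin{proof}
The end set is compact, infinite and homogeneous. It is therefore perfect, and so uncountable.
\end{proof}

The product of a line and a closed surface of genus at least two shows that the hypothesis on the number of ends cannot be dropped.

\begin{thm}\label{characterization}
For a Cantor set $C\subset S^3$, the following are equivalent.
\begin{itemize}
\item[(a)] Every orbit of $H(C)$ is open in $C$.
\item[(b)] $C$ has a symmetric defining sequence all of whose components are solid tori.
\end{itemize}
\end{thm}

\begin{proof}
Assume (b), and let $x,y\in C$ lie in the same component of $M_1$. Choose $h_n$ preserving $M_1,\dots,M_n$ and taking the component of $M_n$ that contains $x$ to the one that contains $y$. The homeomorphism from Lemma \ref{limit} takes $x$ to $y$. This proves (a).

Now assume (a). There are then finitely many orbits, so every invariant subset of $C$ is open and closed.

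\textbf{Step 1:} Splitting off the tame part.

For a compact connected submanifold $K\subset S^3-C$, let $Z(K)$ be the set of points of $C$ that no sphere in $S^3-(C\cup K)$ separates from $K$. This set increases with $K$. It is invariant under $H(S^3-C,K)$, so it is open by Lemma \ref{opensubgroup}. The union $Z$ of all the sets $Z(K)$ is invariant under $H(C)$, so it is compact. Hence $Z=Z(K)$ for all sufficiently large $K$.

For such a $K$, finitely many spheres suffice to separate every point of the compact set $C-Z$ from $K$. Surgery along innermost disks replaces them by disjoint spheres in $S^3-(C\cup K)$ whose homology classes span the old classes. Each point of $C-Z$ is still separated from $K$ by one of the new spheres. Among the balls that they bound away from $K$, keep the maximal ones. These balls are disjoint, cover $C-Z$, and miss $Z\cup K$. As $K$ grows they become arbitrarily small, so $C-Z$ is empty or tame.

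Fix one such $K$ and its balls. A tame Cantor set in the interior of a ball has a symmetric defining sequence of solid tori, with the symmetries supported in the ball. For example, place in each solid torus two congruent unknotted solid tori lying in small disjoint balls. It remains to find such a sequence for $Z$, with both the sequence and its symmetries supported away from the balls.

\textbf{Step 2:} An invariant sequence for $Z$.

We may assume that $Z$ is nonempty, so that it is a Cantor set. The orbits of $H(Z)$ are open, hence uncountable. By Theorem \ref{maintheorem}, $S^3-Z$ has genus at most one at infinity. No sphere in $S^3-(Z\cup K)$ separates a point of $Z$ from $K$, since such a sphere could be pushed off the balls of Step 1. So Theorem \ref{canonical} gives a defining sequence $(M_i)$ for $Z$ that misses those balls.

Let $U\leq H(Z)$ be the subgroup induced by homeomorphisms supported in $M_1$. By Lemma \ref{opensubgroup}, its orbits are open, so they are finite in number. Choose $k$ so that each component of $M_k$ meets only one orbit. For an orbit $O$ and $i\geq k$, let $M_i(O)$ be the union of the components of $M_i$ that meet $O$. By Theorem \ref{canonical}, any component of $M_i(O)$ can be taken to any other by a homeomorphism supported in $M_1$ that preserves each $U$-orbit and any prescribed finite number of stages.

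\textbf{Step 3:} For each $O$ and infinitely many $i$, the components of $M_i(O)$ are solid tori.

Suppose not. The components of $M_i(O)$ are mutually homeomorphic, so there is a $j\geq k$ such that none of them is a solid torus when $i\geq j$. By Alexander's torus theorem, each is then a nontrivial knot exterior, and has incompressible boundary.

Let $N$ be a component of $M_j(O)$, and let $i>j$. The tori of $\partial M_i\cap N$ are incompressible on their inner sides, and they are incompressible in $N-\Int M_i$ by the construction of $(M_i)$. Hence they are incompressible in $N$. No two of them are parallel, because the region of $N$ between two of them contains $\partial N$. Their number tends to infinity with $i$, which contradicts Kneser--Haken finiteness.

\textbf{Step 4:} The symmetric sequence.

For each $O$, choose indices $k\leq i_1(O)<i_2(O)<\cdots$ as in Step 3, and put
\[
M_n^*=\bigcup_O M_{i_n(O)}(O).
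\]
This is a defining sequence for $Z$ made of solid tori. By Step 2 it is symmetric, with symmetries supported in $M_1$. Its union with the sequence from Step 1 proves (b).
\end{proof}

\begin{cor}\label{maincorollary}
Every homogeneously embedded Cantor set in $S^3$ has a symmetric defining sequence of solid tori. In particular, it has genus at most one.
\end{cor}

\begin{remark}
No Cantor set with a point of local genus at least two is homogeneously embedded. This applies to the examples of \cite{FS22,FSV22}, in which local genus does not distinguish any two points. Condition (b) alone does not give transitivity. A Cantor set satisfying (b) is homogeneously embedded exactly when its finitely many first stage pieces lie in a common orbit.
\end{remark}

\begin{cor}\label{groupcorollary}
Let $C\subset S^3$ be wild and homogeneously embedded. Then $H(C)$ has a subgroup $U$ of countable index that is compact in the uniform topology and has finitely many orbits. There is a second countable, locally compact, totally disconnected group topology on $H(C)$ in which $U$ is a compact open subgroup.
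\end{cor}

\begin{proof}
In the proof of Theorem \ref{characterization}, the set $Z$ is nonempty and invariant, so $Z=C$. The group $U$ from Step 2 has finitely many orbits, and it has countable index by Lemma \ref{opensubgroup}. Given a sequence $(u_n)$ in $U$, use Theorem \ref{canonical} to realize $u_n$ by a homeomorphism supported in $M_1$ that preserves $M_1,\dots,M_n$. Lemma \ref{limit} then gives a cluster point of $(u_n)$ in $U$. So $U$ is compact, and hence profinite.

For $h\in H(C)$, the subgroup $U\cap hUh^{-1}$ is closed and has countable index in $U$. By Baire's theorem it is open in $U$. The cosets of the open subgroups of $U$ therefore form a basis for the required group topology.
\end{proof}

\section{Questions}\label{questionsection}

Theorem \ref{rigidity} applies to the complement of any compact subset of $S^3$. Our method of passing from fixed subgroups to distinguished points, however, uses the fact that the points are ends. This suggests the first two questions below.

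\begin{que}
Is every homogeneously embedded simple closed curve in $S^3$ the intersection of a nested sequence of solid tori?
\end{que}

\begin{que}
Are the complementary domains of a homogeneously embedded $2$-sphere in $S^3$ open $3$-cells?
\end{que}

\begin{que}
Which locally compact groups occur in Corollary \ref{groupcorollary}?
\end{que}

\begin{thebibliography}{FSV22}

\bibitem[An20]{An20} L. Antoine, \emph{Sur la possibilit\'e d'\'etendre l'hom\'eomorphie de deux figures \`a leurs voisinages}, C. R. Acad. Sci. Paris \textbf{171} (1920), 661--663.

\bibitem[Bi61]{Bi61} R. H. Bing, \emph{Tame Cantor sets in $E^3$}, Pacific J. Math. \textbf{11} (1961), 435--446.

\bibitem[BT87]{BT87} M. G. Brin and T. L. Thickstun, \emph{Open, irreducible $3$-manifolds which are end $1$-movable}, Topology \textbf{26} (1987), 211--233.

\bibitem[CM04]{CM04} R. D. Canary and D. McCullough, \emph{Homotopy equivalences of $3$-manifolds and deformation theory of Kleinian groups}, Mem. Amer. Math. Soc. \textbf{172} (2004), no. 812.

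\bibitem[Cr19]{Cr19} T. Cremaschi, \emph{Hyperbolization of infinite-type $3$-manifolds}, arXiv:1904.11359.

\bibitem[EK71]{EK71} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. (2) \textbf{93} (1971), 63--88.

\bibitem[Ef65]{Ef65} E. G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. (2) \textbf{81} (1965), 38--55.

\bibitem[FS22]{FS22} A. Fletcher and D. Stoertz, \emph{Genus $2$ Cantor sets}, Pacific J. Math. \textbf{321} (2022), 283--307.

\bibitem[FSV22]{FSV22} A. Fletcher, D. Stoertz and V. Vellis, \emph{Genus $g$ Cantor sets and germane Julia sets}, arXiv:2210.06619.

\bibitem[GR14]{GR14} D. J. Garity and D. Repov\v{s}, \emph{Homogeneity groups of ends of open $3$-manifolds}, Pacific J. Math. \textbf{269} (2014), 99--112.

\bibitem[GR22]{GR22} D. J. Garity and D. Repov\v{s}, \emph{Free groups as end homogeneity groups of $3$-manifolds}, arXiv:2203.06381.

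\bibitem[GRZ05]{GRZ05} D. J. Garity, D. Repov\v{s} and M. \v{Z}eljko, \emph{Uncountably many inequivalent Lipschitz homogeneous Cantor sets in $\mathbb{R}^3$}, Pacific J. Math. \textbf{222} (2005), 287--299.

\bibitem[Ja80]{Ja80} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem[JS79]{JS79} W. Jaco and P. B. Shalen, \emph{Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no. 220.

\bibitem[Jo79]{Jo79} K. Johannson, \emph{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Mathematics 761, Springer, 1979.

\bibitem[Ka01]{Ka01} M. Kapovich, \emph{Hyperbolic manifolds and discrete groups}, Progress in Mathematics 183, Birkh\"auser, 2001.

\bibitem[Ma08]{Ma08} S. Maillot, \emph{Some open $3$-manifolds and $3$-orbifolds without locally finite canonical decompositions}, arXiv:0802.1438.

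\bibitem[Mc86]{Mc86} D. McCullough, \emph{Compact submanifolds of $3$-manifolds with boundary}, Quart. J. Math. Oxford Ser. (2) \textbf{37} (1986), 299--307.

\bibitem[Mo84]{Mo84} J. W. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, The Smith conjecture, Academic Press, 1984, 37--125.

\bibitem[MS88]{MS88} J. W. Morgan and P. B. Shalen, \emph{Degenerations of hyperbolic structures, III: Actions of $3$-manifold groups on trees and Thurston's compactness theorem}, Ann. of Math. (2) \textbf{127} (1988), 457--519.

\bibitem[My93]{My93} R. Myers, \emph{Excellent $1$-manifolds in compact $3$-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem[NS97]{NS97} W. D. Neumann and G. A. Swarup, \emph{Canonical decompositions of $3$-manifolds}, Geom. Topol. \textbf{1} (1997), 21--40.

\bibitem[Oh23]{Oh23} K. Ohshika, \emph{Thurston's broken windows only theorem revisited}, arXiv:2306.10254.

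\bibitem[Pa13]{Pa13} J. Pardon, \emph{The Hilbert--Smith conjecture for three-manifolds}, J. Amer. Math. Soc. \textbf{26} (2013), 879--899.

\bibitem[Sc73]{Sc73} G. P. Scott, \emph{Compact submanifolds of $3$-manifolds}, J. London Math. Soc. (2) \textbf{7} (1973), 246--250.

\bibitem[Sh68]{Sh68} R. B. Sher, \emph{Concerning wild Cantor sets in $E^3$}, Proc. Amer. Math. Soc. \textbf{19} (1968), 1195--1200.

\bibitem[Shi74]{Shi74} A. C. Shilepsky, \emph{A rigid Cantor set in $E^3$}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{22} (1974), 223--224.

\bibitem[Th98]{Th98} W. P. Thurston, \emph{Hyperbolic structures on $3$-manifolds, III: Deformations of $3$-manifolds with incompressible boundary}, arXiv:math/9801058.

\bibitem[Ze05]{Ze05} M. \v{Z}eljko, \emph{Genus of a Cantor set}, Rocky Mountain J. Math. \textbf{35} (2005), 349--366.

\end{thebibliography}

\end{document}
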